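\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Electromagnetic Reverse Time Migration:\\ Sharp Remainder and High Frequency Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the single frequency reverse time migration (RTM) functional of Chen, Chen and Huang for extended electromagnetic obstacles. For sources and receivers at distance $R$, the remainder $O(R^{-1})$ in their resolution theorems is improved to the optimal $O(R^{-2})$. Up to an exponentially small term, the estimate is uniform in the obstacle and the frequency. We then find the high frequency limit at fixed $R$, for non-penetrable Lipschitz obstacles and for smooth convex homogeneous penetrable ones. It is a weighted solid angle plus an explicit boundary layer, with an error controlled by the measure of a set of exceptional rays. For smooth convex perfect conductors on which this measure vanishes, the maximum points of the functional summed over three polarizations lie at distance $o(1/k)$ from the boundary, where $k$ is the wave number. Examples show that the functional need not be positive and need not peak on the boundary in general.
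\end{abstract}

\section{Introduction}

In this paper we study what the reverse time migration image of an extended electromagnetic obstacle looks like. The obstacle $D\subset\R^3$ is bounded and Lipschitz, with connected exterior, boundary $\Ga$ and outer unit normal $\nu$. A dipole at $x_s$ with real unit polarization $p$ produces a field $E$ with
\begin{equation}\label{p1}
\curl\curl E-k^2n(x)E=\delta_{x_s}p
\end{equation}
and the Silver--M\"uller radiation condition. If $D$ is penetrable, (\ref{p1}) holds in $\R^3$, with $n$ positive, piecewise smooth and equal to $1$ outside $D$. If $D$ is non-penetrable, it holds outside $\bar D$ with $n=1$, and
\begin{equation}\label{p2}
E_T=0\qquad\text{or}\qquad\nu\times\curl E-ik\eta E_T=0\qquad\text{on }\Ga .
\end{equation}
Here $E_T$ is the tangential part of $E$ and $\eta\ge0$ is bounded. As in \cite{cch}, we take the well-posedness of these problems as known.

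Chen, Chen and Huang \cite{cch,ccha} introduced an imaging functional $\hat I(z)$ for sources and receivers on spheres of radii $R_s$ and $R_r$. Theorems 3.1 and 3.2 of \cite{cch} state that
\begin{equation}\label{old}
\hat I(z)=k\int_{S^2}|\Psi_\infty|^2ds+k\int_\Ga\eta\,\big|(\Psi+\Im\mathbb G(\cdot,z)p)_T\big|^2ds+O(R_s^{-1}+R_r^{-1}).
\end{equation}
In this formula $\mathbb G$ is the dyadic Green function, $\Psi$ is the scattered field of the incident wave $\Im\mathbb G(\cdot,z)p$, and $\Psi_\infty$ is its far field pattern. The second integral occurs only in the impedance case. The constant in the remainder depends on the obstacle and on $k$. A frequency-explicit remainder, still of first order in $1/R_s$, is given in \cite{ch17} for two-dimensional acoustic waves. The contrast of $\hat I$ at $\Ga$ is supported in these papers by heuristic arguments and by computations.

For the related direct sampling methods, positivity and decay away from the scatterer are known \cite{hn}, and the effect of a finite measurement distance can be removed by changing the functional \cite{hnn,lmz}. A complete analysis of such methods is described as open in \cite{lnnt}. At high frequency, the closest work we know is that of Guzina and Pourahmadian \cite{gp}. They derive the behavior of the topological sensitivity near the boundary of a convex acoustic obstacle from the Kirchhoff approximation, which is also used to interpret RTM in \cite{ch15}. Rigorous asymptotics of the scattering data of convex acoustic obstacles are due to Majda \cite{majda}, and to Li and Liu \cite{ll} for point sources.

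We prove three results on the unmodified functional of \cite{cch}. Theorem \ref{t1} gives the optimal remainder in (\ref{old}) for all the obstacles above. Theorem \ref{t2} computes the limit of $\hat I/k$ as $k\to\infty$ at fixed radii, including its profile across $\Ga$. Multiple reflections and trapping are allowed. Theorem \ref{t3} deduces that the image peaks on $\Ga$ for a large class of convex obstacles. The main observation is that $\hat I$ is essentially a matrix element of the scattering operator. This operator is a contraction, so a set of directions of small measure contributes little, and grazing or trapped rays never have to be analyzed.

The high frequency results have some limitations. They give no rate of convergence, and a penetrable obstacle has to be convex and homogeneous. A set of wave numbers of finite measure is excluded, except for absorbing obstacles and smooth convex non-penetrable ones.

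Section 2 introduces the functional and the scattering operator. Section 3 contains the resolution analysis, and section 4 contains examples on the sharpness and the scope of the results.

\section{The reverse time migration functional}

Let $B_r=\{|x|<r\}$ and fix $a$ with $\bar D\subset B_a$. The sampling points $z$ lie in $\bar B_a$. The sources lie on $\Ga_s=\pa B_{R_s}$ and the receivers on $\Ga_r=\pa B_{R_r}$, where $R_s,R_r>a$. Put
\[
g(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad\mathbb L_x=I+k^{-2}\nabla_x\dv_x,\qquad\mathbb G(x,y)p=\mathbb L_x(g(x,y)p).
\]
With $E^s(x,x_s)=E(x,x_s)-\mathbb G(x,x_s)p$, the functional of \cite{cch} is
\[
\hat I(z)=-k^2\Im\int_{\Ga_r}\int_{\Ga_s}g(z,x_s)p\cdot\mathbb G(z,x_r)^T\overline{E^s(x_r,x_s)}\,ds(x_s)ds(x_r).
\]
We use the normalization $J(z)=12\pi\hat I(z)/k$.

For a surface $\Sigma$ with normal $\nu$ let
\[
W_\Sigma(u,v)=\frac1{ik}\int_\Sigma(\pa_\nu u\cdot\bar v-u\cdot\pa_\nu\bar v)\,ds .
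\]
Let $U$ solve the free Maxwell equation in $B_a$, with scattered field $U^s$, and let $V$ solve the vector Helmholtz equation in $B_a$. Then $W_\Sigma(U^s,V)$ has the same value $W(U^s,V)$ on all spheres in $B_a$ that enclose $\bar D$. By well-posedness there is a stability constant $C_D(k)$ such that
\begin{equation}\label{CD}
|W(U^s,V)|\le C_D(k)\,k^{-2}\|U\|_{L^\infty(B_a)}\|V\|_{L^\infty(B_a)} .
\end{equation}

By the addition theorem, the point spread function is
\begin{align}
K_R(x,z)&=k\int_{\pa B_R}g(x,y)\overline{g(z,y)}\,ds(y)\nonumber\\
&=\frac k{4\pi}\sum_{l\ge0}(2l+1)m_l(kR)\,j_l(k|x|)j_l(k|z|)P_l(\hat x\cdot\hat z),\label{K}
\end{align}
where $m_l(\rho)=|\rho h_l^{(1)}(\rho)|^2$. In particular it is real. For $|y|>a$ and $c\in\mathbb C^3$, Green's representation formula reads $U^s(y)\cdot c=-ikW(U^s,\overline{g(\cdot,y)c})$. Superposition therefore gives
\begin{equation}\label{rep}
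\hat I(z)=-k\Re W(U^s,V),\qquad U=\mathbb L_x(K_{R_s}p),\quad V=\mathbb L_z(K_{R_r}p).
\end{equation}

Let $\la\cdot,\cdot\ra$ be the inner product of $L^2(S^2;\mathbb C^3)$, and let $\Pi$ be the projection onto tangential fields. Put $V_f(x)=\int_{S^2}e^{ikx\cdot d}f(d)\,ds(d)$. For tangential $f$, the scattering operator is $Sf=f+\frac{ik}{2\pi}(V_f^s)_\infty$. The far field formula and the energy identity \cite{ck} give
\begin{align}
W(V^s_{f_1},V_{f_2})&=8\pi^2k^{-2}\la(S-I)f_1,f_2\ra,\label{WS}\\
\|f\|^2-\|Sf\|^2&=\frac{k^2}{4\pi^2}\int_\Ga\eta\,|(V_f+V_f^s)_T|^2ds,\label{en}
\end{align}
where the last integral is zero except in the impedance case. Thus $\|S\|\le1$. Define
\[
Q(f_1,f_2)=\frac3{8\pi}\Re\la(I-S)f_1,f_2\ra .
\]
Then $Q(f,f)\ge0$ and $|Q(f_1,f_2)|\le\|f_1\|\|f_2\|$. By the reciprocity relation \cite{ck}, $Q$ is symmetric on the tangential fields that satisfy $f(-d)=\overline{f(d)}$.

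Finally put
\[
e_z(d)=e^{-ikz\cdot d},\quad p_d=p-(p\cdot d)d,\quad\phi_z=e_zp_d,\quad J_\infty(z)=Q(\phi_z,\phi_z).
\]
We have $\Im\mathbb G(\cdot,z)p=\frac k{16\pi^2}V_{\phi_z}$ and $2\Re\la(I-S)f,f\ra=\|(I-S)f\|^2+\|f\|^2-\|Sf\|^2$. By (\ref{en}), the main term of (\ref{old}) is exactly $kJ_\infty(z)/12\pi$.

\section{The resolution analysis}

\subsection{Fixed frequency}

We start from the classical formula \cite[\S10.49(iv)]{dlmf}
\begin{equation}\label{ml}
m_l(\rho)=\sum_{j=0}^lc_j\prod_{i=0}^{j-1}\frac{l(l+1)-i(i+1)}{\rho^2},\qquad c_j=4^{-j}\binom{2j}j\le1 .
\end{equation}
Let $\rho=kR$ and $T=-\rho^{-2}\Delta_{S^2}$. Let $M_R$ multiply the spherical harmonics of degree $l$ by $m_l(\rho)$ if $l\le\rho/2$, and by $1$ otherwise. Both operators act on Cartesian components. Put
\[
\pi_N(\lambda)=\sum_{j<N}c_j\prod_{i<j}\big(\lambda-i(i+1)\rho^{-2}\big),\qquad\text{so that }\pi_1=1,\quad\pi_2=1+\lambda/2 .
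\]

\begin{lem}\label{l1}
Let $R\ge4(a+1/k)$. Then $\|M_R\|\le2$, and for $N\ge1$ and smooth $f$,
\begin{equation}\label{MN}
\|(M_R-\pi_N(T))f\|\le\|(4T)^Nf\| .
\end{equation}
Moreover $K_R(x,z)=\frac k{16\pi^2}V_{M_Re_z}(x)+K^\sharp(x,z)$, where
\[
|\pa^\alpha_{x,z}K^\sharp|\le Ck^{1+|\alpha|}2^{-kR/2}\qquad\text{for }x,z\in\bar B_a,\ |\alpha|\le2,
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $\lambda=l(l+1)/\rho^2$. The $j$th product in (\ref{ml}) lies in $[0,\lambda^j]$ for every $j\ge0$. If $l\le\rho/2$, then $\lambda\le3/8$ because $\rho\ge4$. Hence $m_l\le2$ and $0\le m_l-\pi_N(\lambda)\le2\lambda^N$. If $l>\rho/2$, then $4\lambda>1$ and $|1-\pi_N(\lambda)|\le\sum_{1\le j<N}\lambda^j\le(4\lambda)^N$. This proves (\ref{MN}).

The function $K^\sharp$ is the part $l>\rho/2$ of (\ref{K}) with $m_l-1$ in place of $m_l$. For these $l$ we have $1\le m_l\le(l+1)(2l/\rho)^{2l}$. Also $|j_l(t)|\le t^l/(2l+1)!!\le(et/2l)^l$. For $|x|,|z|\le R/4$ we obtain
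\[
|K^\sharp|\le Ck\sum_{l>\rho/2}l^2(e/4)^{2l}\le Ck\,2^{-\rho/2}.
\]
Since $K^\sharp$ solves the Helmholtz equation in $x$ and in $z$, interior estimates on balls of radius $1/k$ bound its derivatives.
\end{proof}

Our first main result holds for penetrable and non-penetrable obstacles alike.

\begin{thm}\label{t1}
Let $R=\min(R_s,R_r)\ge4(a+1/k)$ and $z\in\bar B_a$, and put
\[
\varepsilon=(|z|^2+k^{-2})(R_s^{-2}+R_r^{-2}),\qquad\tau=C_D(k)\,2^{-kR/2}.
\]
Then, with an absolute constant $C$,
\[
|J(z)-J_\infty(z)|\le C(\varepsilon+\tau),\qquad J(z)\ge-C(\varepsilon^2+\tau).
\]
In particular, the remainder in (\ref{old}) is $O(R_s^{-2}+R_r^{-2})$.
\end{thm}

\begin{proof}
Insert the decomposition of Lemma \ref{l1} in (\ref{rep}). The Herglotz parts of $U$ and $V$ are bounded by $Ck$, and the other parts by $Ck2^{-kR/2}$. On the kernels, $\mathbb L_x$ acts as $\Pi$, while $\mathbb L_z(e_zp)=\phi_z$. Thus (\ref{CD}) and (\ref{WS}) give
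\begin{equation}\label{JQ}
|J(z)-Q(f_s,f_r)|\le C\tau,\qquad f_s=\Pi M_{R_s}(e_zp),\quad f_r=\Pi M_{R_r}\phi_z .
\end{equation}
The spherical Laplacians of $e_zp$ and $\phi_z$ are bounded by $C(1+k^2|z|^2)$. By (\ref{MN}) with $N=1$, we get $\|f_s-\phi_z\|+\|f_r-\phi_z\|\le C\varepsilon$, which proves the first estimate. Both $f_s$ and $f_r$ satisfy $f(-d)=\overline{f(d)}$. As $Q$ is symmetric and nonnegative on such fields,
\[
4Q(f_s,f_r)\ge-Q(f_s-f_r,f_s-f_r)\ge-C\varepsilon^2 .\qedhere
\]
\end{proof}

\subsection{High frequency}

From now on the obstacle is fixed and is of one of the following types.
\begin{itemize}
\item[(N)] It is non-penetrable, and it is a perfect conductor, or $\eta\equiv0$, or $\inf\eta>0$.
\item[(P)] It is penetrable, convex and smooth, and $n\ne1$ is constant in $D$.
\end{itemize}
A point of $\Ga$ is called \emph{smooth} if $\Ga$ and $\eta$ are $C^\infty$ near it. Let $\delta$ be the signed distance to $\Ga$, positive outside $D$.

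We first need two bounds for the forward problem.

\begin{lem}\label{l2}
Let $u$ be a radiating solution of the Helmholtz equation outside $\bar D$, and let $ka\ge1$. Then $\|u\|_{L^2(\pa B_r)}$ is nonincreasing in $r$ as long as $\bar D\subset B_r$, and
\[
\|u\|^2_{L^2(\pa B_{4a})}\le2\|u_\infty\|^2+2(2/3)^{ka}\|u\|^2_{L^2(\pa B_a)} .
\]
\end{lem}

\begin{proof}
We have $\|u\|^2_{L^2(\pa B_r)}=\sum_lm_l(kr)\|u_{\infty,l}\|^2$, where $u_{\infty,l}$ is the component of $u_\infty$ of degree $l$. Each $m_l$ is nonincreasing by (\ref{ml}). If $l\le2ka$, then $m_l(4ka)\le2$. If $l>2ka$, the terms $t_j$ of the sum (\ref{ml}) for $m_l(ka)$ satisfy $t_{j+1}\ge\frac32t_j$ for $j\le ka$. Hence $t_j\le(2/3)^{ka-j}m_l(ka)$ for all $j$, and $m_l(4ka)=\sum16^{-j}t_j\le2(2/3)^{ka}m_l(ka)$.
\end{proof}

We call a set $\mathcal K\subset[1,\infty)$ \emph{admissible} if there are $C,N$ such that
\[
\|U^s\|_{L^2(B_a)}\le Ck^N\|U\|_{L^\infty(B_a)}
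\]
for all $k\in\mathcal K$ and all incident fields $U$. In case (N), norms of scattered fields are taken outside $D$. By interior regularity, $C_D(k)$ can be taken polynomially bounded on such a set.

The first part of the next lemma is a Maxwell analogue of a theorem of Lafontaine, Spence and Wunsch \cite{lsw}. Sharp bounds for nontrapping perfect conductors were recently obtained in \cite{oswz}. For convex obstacles, a multiplier argument of Morawetz type gives what we need.

\begin{lem}\label{l3}
There is an admissible set whose complement in $[1,\infty)$ has finite measure. If $\inf\eta>0$, or if $D$ is non-penetrable, smooth and convex, then some half-line $[k_0,\infty)$ is admissible.
\end{lem}

\begin{proof}
Let $\|U\|_{L^\infty(B_a)}=1$, and fix $\theta\in C_c^\infty(B_a)$ equal to $1$ near $\bar D$. Write $H^i,H^s$ for $(ik)^{-1}\curl$ of $U,U^s$.

\emph{Step 1: a bound in a negative norm.} Suppose $\inf\eta>0$. On $\Ga$ we have $\nu\times H^s=\eta U^s_T+O(1)$. The outgoing flux $-\Re\int_\Ga U^s_T\cdot(\nu\times\overline{H^s})\,ds$ is nonnegative, so $U^s_T$ and $H^s_T$ are bounded in $L^2(\Ga)$. The Stratton--Chu formula then bounds $(U^s,H^s)$ polynomially in $H^{-N}(B_{2a}\setminus\bar D)$, for some $N$ and all $k\ge1$.

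In the other cases the Maxwell operator $\mathcal A(E,H)=(in^{-1}\curl H,-i\curl E)$ is self-adjoint in the energy space. By limiting absorption \cite{leis},
\[
(U^s,H^s)+\theta(U,H^i)=(\mathcal A-k-i0)^{-1}F,\qquad F=[\mathcal A,\theta](U,H^i).
\]
Each derivative of $F$ is polynomially bounded. Let $(b_\alpha)$ be the Fourier basis of $\mathbb C^6$-valued functions on a large cube, and let $|\alpha|$ be the length of the frequency of $b_\alpha$. Choose cutoffs $\theta_1,\theta_2$ in the cube, with $\theta_1=1$ on $\operatorname{supp}\nabla\theta$, $\theta_1=0$ near $\bar D$, and $\theta_2=1$ on $B_{2a}$. Let $\mathbf 1$ be the indicator function of either side of $\Ga$. The functions
\[
G_{\alpha\beta}(k)=\big((\mathcal A-k-i0)^{-1}\theta_1b_\alpha,\ \mathbf 1\theta_2b_\beta\big)
\]
are boundary values of Cauchy transforms of spectral measures with uniformly bounded variation. Kolmogorov's weak type inequality gives $|\{k:|G_{\alpha\beta}(k)|>s\}|\le C/s$. Sum this over $\alpha,\beta$ and over dyadic intervals in $k$. Outside a set of $k$ of finite measure we find
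\[
|G_{\alpha\beta}(k)|\le k(1+|\alpha|)^4(1+|\beta|)^4\qquad\text{for all }\alpha,\beta .
\]
Expanding $F$ in its Fourier series, we get a polynomial $H^{-N}$ bound on each side of $\Ga$ in $B_{2a}$ for these $k$.

\emph{Step 2: the bound in $L^2$.} Put $u=(U^s,H^s)$. Step 1 and interior regularity bound $u$ polynomially in $L^2(B_{3a/2}\setminus B_a)$. By the regularity theorems for Maxwell's equations (\cite{cos} in case (N), \cite{weber} in case (P)), the $H^{1/2}$ norm of $u$ on each side of $\Ga$ in $B_a$ is at most $Ck\|u\|_{L^2(B_a)}+Ck^{N'}$. Now use $\|u\|_{L^2}\le s\|u\|_{H^{1/2}}+Cs^{-2N}\|u\|_{H^{-N}}$, with $s$ a small multiple of $1/k$.

\emph{Step 3: convex obstacles.} It remains to treat a smooth convex perfect conductor, since the case $\eta\equiv0$ follows by exchanging the electric and magnetic fields. Now put $u=U^s+\theta U$ and $F=(\Delta+k^2)u$, so that $\|F\|\le Ck$. On $\Ga$, the conditions $u_T=0$ and $\dv u=0$ give
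\begin{equation}\label{bd}
\pa_\nu u\cdot\bar u=-(\Delta\delta)|u|^2 .
\end{equation}
Let $v=\chi u$, where $\chi\in C_c^\infty(B_{6a})$ equals $1$ on $B_{5a}$. Then $G=(\Delta+k^2)v$ vanishes in a fixed neighborhood of $\Ga$.

Outside $D$ the function $\delta$ is smooth and convex. For small $c>0$, the Hessian of $\psi=\delta^2(1+c|x|^2)$ therefore satisfies
\[
\psi''(\zeta,\zeta)\ge(\nabla\delta\cdot\zeta)^2+c\,\delta^2|\zeta|^2\quad\text{in }B_{6a}\setminus D .
\]
Since $\nabla\psi=0$ on $\Ga$, integration by parts gives
\begin{align*}
2\int\psi''(\nabla v,\nabla\bar v)={}&-\Re\int G\cdot(2\nabla\psi\cdot\nabla\bar v+\bar v\Delta\psi)+\frac12\int|v|^2\Delta^2\psi\\
&+\int_\Ga\Big(\frac12|v|^2\pa_\nu\Delta\psi-\Delta\psi\,\Re(\pa_\nu v\cdot\bar v)\Big)ds .
\end{align*}
Combine this with (\ref{bd}) and with the equation for $v$ tested against $\delta^2\bar v$. With $\pa_\delta=\nabla\delta\cdot\nabla$, we obtain
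\[
\|\pa_\delta v\|^2+k^2\|\delta v\|^2\le C\big(\|v\|^2+\|v\|^2_{L^2(\Ga)}+\|G\|^2\big).
\]
As $\Delta\delta\ge0$, the divergence theorem for $|v|^2\delta\nabla\delta$ and $|v|^2\nabla\delta$ gives $\|v\|^2\le2\|\delta v\|\|\pa_\delta v\|$ and $\|v\|^2_{L^2(\Ga)}\le2\|v\|\|\pa_\delta v\|$. Hence $k\|v\|^2\le C\|G\|^2$ for large $k$. By interior estimates and Lemma \ref{l2},
\[
\|G\|^2\le C\big(\|F\|^2+k^2\|u_\infty\|^2+k^2(2/3)^{ka}\|v\|^2\big).
\]
Since (\ref{bd}) is real, Green's formula gives $k\|u_\infty\|^2\le\|F\|\|v\|$. Thus $\|v\|\le C\|F\|$ for large $k$.
\end{proof}

We now use the semiclassical calculus \cite{zw} with $h=1/k$, along a sequence $k\to\infty$. A family of functions is \emph{tempered} if its local $L^2$ norms, up to the boundary, are $O(h^{-N})$. It is \emph{negligible}, or \emph{bounded}, at a point of phase space if it is $O(h^\infty)$, or $O(1)$ in $L^2$, microlocally near that point. For tempered solutions of the Helmholtz equation both properties propagate along rays, and defect measures are invariant under the ray flow. Put $\mathsf N=-ih\pa_\nu$.

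The next lemma is the standard description of a scalar wave at a non-glancing boundary point; see \cite[\S24.2]{hor} and, in the semiclassical setting, \cite{gl,miller}. It comes from factoring the Helmholtz operator into two operators of first order in $\mathsf N$.

\begin{lem}\label{l4}
Let $u$ be a tempered solution of $(h^2\Delta+n_0)u=0$, with $n_0>0$ constant, on one side of $\Ga$ near a smooth point $y$. Let $X=(y,\xi)\in T^*\Ga$, and let $\gamma=(n_0-|\xi|^2)^{1/2}$ be positive or positive imaginary. The identities below hold near $X$, up to negligible terms.

{\rm(a)} Let $|\xi|^2<n_0$. There are pseudodifferential operators $\Lambda_\pm$ with principal symbols $\pm\gamma$ such that the functions $u_\pm$ defined by
\[
u|_\Ga=u_++u_-,\qquad\mathsf Nu|_\Ga=\Lambda_+u_++\Lambda_-u_-
\]
have the following properties. The function $u_\pm$ is negligible, or bounded, at $X$ if and only if $u$ is so on the ray at $y$ with wave vector $\xi\pm\gamma\nu$. In the bounded case, $\gamma$ times the defect measure of $u_\pm$ is the flux through $\Ga$ of the defect measure of $u$ along these rays.

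{\rm(b)} Let $|\xi|^2>n_0$. Then $\mathsf Nu|_\Ga=\Lambda(u|_\Ga)$, where $\Lambda$ has principal symbol $\gamma$ for the outer side and $-\gamma$ for the inner side.
\end{lem}

To state the vector version, put $\mu=(1-|\xi|^2)^{1/2}$ and, in case (P), $\gamma=(n-|\xi|^2)^{1/2}$. The Fresnel coefficients $(r_\perp,r_\parallel)$ of a perfect conductor, an impedance boundary and a penetrable obstacle are respectively
\begin{equation}\label{fres}
(-1,-1),\qquad\Big(\frac{\mu-\eta}{\mu+\eta},\frac{1-\eta\mu}{1+\eta\mu}\Big),\qquad\Big(\frac{\mu-\gamma}{\mu+\gamma},\frac{\gamma-n\mu}{\gamma+n\mu}\Big).
\end{equation}
For $|\xi|<1$ let $d=\xi+\mu\nu$ and $d^*=\xi-\mu\nu$. Let $\mathcal F(d)$ be the map from vectors orthogonal to $d^*$ to vectors orthogonal to $d$ that multiplies the tangential component orthogonal to $\xi$ by $r_\perp$, and the tangential component along $\xi$ by $r_\parallel$. Its norm is at most $1$.

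Let $E$ be a tempered total field. Applying Lemma \ref{l4} to its Cartesian components, we obtain $E_\pm$ from the outer side and, in case (P), $E^D_\pm$ from the inner side. Where $E^D_\pm$ is bounded, let $\sigma_\pm$ be $\gamma$ times the trace of its defect measure, after passing to a subsequence.

\begin{lem}\label{l5}
The following hold near $X=(y,\xi)$, where $y$ is smooth and, in case {\rm(P)}, $|\xi|^2\ne n$.

{\rm(a)} If $|\xi|<1$, then $E_+=\mathsf FE_-+\mathsf TE^D_+$ up to negligible terms. Here $\mathsf F,\mathsf T$ are pseudodifferential operators, and the principal symbol of $\mathsf F$ equals $\mathcal F(d)$ on vectors orthogonal to $d^*$. The last term occurs only in case {\rm(P)} with $|\xi|^2<n$.

{\rm(b)} In case {\rm(P)} with $1<|\xi|^2<n$, $E^D_+$ is bounded if and only if $E^D_-$ is, and then $\sigma_-=\sigma_+$.

{\rm(c)} In case {\rm(P)} with $|\xi|^2<\min(1,n)$, if $E^D_\pm$ are bounded and $E_-$ is negligible, then $\sigma_-\le\max(r_\perp^2,r_\parallel^2)\,\sigma_+$.
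\end{lem}

\begin{proof}
Take the boundary or transmission conditions together with $\dv E=0$ on each side of $\Ga$. By Lemma \ref{l4} they form a square pseudodifferential system for the waves that leave $\Ga$ or decay away from it. Its principal symbol is the corresponding system for plane waves.

A plane wave with wave vector $\zeta=\xi\pm\gamma\nu$ and amplitude $e$ with $\zeta\cdot e=0$ is determined by $e_T$, and
\[
\nu\times(\zeta\times e)=\mp Y_ne_T,\qquad Y_n=\gamma I+\gamma^{-1}\xi\xi^T .
\]
The eigenvalues of $Y_n$ are $\gamma$ and $n/\gamma$, and those of $Y_1$ are $\mu$ and $1/\mu$. The system for $e_T$ thus has the matrix $I$, $Y_1+\eta$ or $Y_1+Y_n$, which is invertible. A parametrix gives (a), with the coefficients (\ref{fres}).

In (b) and (c) it gives $E^D_-=\mathsf F'E^D_+$. On vectors orthogonal to $\xi+\gamma\nu$, the symbol of $\mathsf F'$ acts on tangential parts by $(Y_n+Y_1)^{-1}(Y_n-Y_1)$, so its singular values there are $|r_\perp|$ and $|r_\parallel|$. In (b) these equal $1$, and the system can also be solved for $E^D_+$. It remains to see that the defect measure of $E^D_+$ is polarized orthogonally to $\xi+\gamma\nu$. We use $\dv E=\mathsf N\dv E=0$ on the inner side of $\Ga$ and eliminate $\mathsf N^2$ by the equation. This shows that the sum and the difference of the two functions $\Op(\xi\pm\gamma\nu)\cdot E^D_\pm$ are $O(h)$, as required.
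\end{proof}

Suppose from now on that the sampling point $z\in\bar B_a$ depends on $k$, and that
\begin{equation}\label{seq}
k\to\infty\text{ in an admissible set},\qquad z\to z_0,\qquad k\delta(z)\to t\in[-\infty,\infty].
\end{equation}
An integral containing $e^{2it\mu}$ is understood to be zero when $t=\pm\infty$. For smooth $q$ put $v_q=\frac k{2\pi}V_{e_zq}$. This wave is negligible except on the lines $z_0+\R d$, with direction $d\in\operatorname{supp}q$. By stationary phase, for $r$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{vq}
v_q(z+r\omega)=\frac{e^{ikr}q(\omega)-e^{-ikr}q(-\omega)}{ir}+O(h),
\end{equation}
and $h\pa_r$ may be applied to this formula.

\begin{lem}\label{l6}
Let the line $z_0+\R d_0$ meet $\Ga$ at a smooth point $y_0$ with $d_0\cdot\nu(y_0)>0$. Let $q$ be supported close to $d_0$, and let $\theta$ be a cutoff to a small neighborhood of $y_0$.

{\rm(a)} We have $\limsup\|\theta v_q\|_{L^2(\Ga)}\le C\|q\|$.

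{\rm(b)} Let $y_0=z_0$, let $q'$ be supported close to $d_0^*$, and let $b$ be a matrix symbol with small support near $(z_0,(d_0)_T)$. Then, with $\mu=d\cdot\nu(z_0)$,
\[
(\Op(b)v_{q'},v_q)_{L^2(\Ga)}\to\int_{S^2}e^{2it\mu}\mu^{-1}\,b(z_0,d_T)q'(d^*)\cdot\overline{q(d)}\,ds(d).
\]
\end{lem}

\begin{proof}
Apply $\Op(b)$ to each plane wave. Then both $\|\theta v_q\|^2$ and the pairing in (b) are $(2\pi h)^{-2}$ times an integral over $(y,d',d)\in\Ga\times S^2\times S^2$ with phase $(y-z)\cdot(d'-d)/h$. We use stationary phase in $(y,d')$. At a critical point, $y-z$ is parallel to $d'$ and $d'-d$ is normal to $\Ga$ at $y$. The mixed block of the Hessian has determinant $\pm d'\cdot\nu(y)$.

In (a) we have $d'=d$. The $yy$ block and the critical value vanish, and the estimate follows.

In (b), for $z=z_0$, the critical point is $(z_0,d^*)$ and the $d'd'$ block vanishes. The Hessian thus has signature $0$ and determinant $\mu^2$. The critical value is smooth in $(z,d)$. For $z\in\Ga$ it vanishes, and its $z$-gradient is $d-d'=2(d\cdot\nu)\nu$. So it equals $\delta(z)\Phi(z,d)$, with $\Phi$ smooth and $\Phi(z_0,d)=2\mu$. This proves (b) for finite $t$. If $|k\delta(z)|\to\infty$, the remaining integral in $d$ tends to zero, by integration by parts outside an arbitrarily small neighborhood of $d=\nu(z_0)$.
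\end{proof}

We next classify the directions $d\in S^2$ at $z_0$. Let $\Theta_0$ be the set of $d$ for which the line $z_0+\R d$ misses $\bar D$. For any other $d$, let $y_0$ be the last point of this oriented line in $\bar D$. Follow the ray that leaves $y_0$ in direction $d$ backwards, by the law of reflection. We call $d$ \emph{regular} if this broken ray meets $\Ga$ finitely often, always transversally and at smooth points. It then starts on an \emph{incoming line}. Define
\begin{align*}
\Theta_1&=\{d\text{ regular}:\text{there is exactly one reflection, and it is at }z_0\},\\
\Theta_2&=\{d\text{ regular}:\text{the incoming line does not contain }z_0\}.
\end{align*}
The sets $\Theta_0,\Theta_1,\Theta_2$ are open and disjoint, and $\Theta_1$ is empty unless $z_0\in\Ga$. In case (N), the \emph{exceptional set} $\mathcal E(z_0)$ is the complement of their union.

In case (P) we must also follow the refracted ray. Let $\beta$ be the interior billiard map on $\{|\xi|^2<n\}\subset T^*\Ga$, and put $c_*=\min(1,\sqrt n)$. For $X=(y,\xi)$ with $|\xi|<c_*$ write $\beta^{-j}X=(y_j,\xi_j)$. We call $X$ \emph{good} if $\liminf|\xi_j|<c_*$ and, for each $j\ge1$, one of the following holds:
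\begin{itemize}
\item $|\xi_j|>1$;
\item $|\xi_j|<1$, and the exterior ray arriving at $(y_j,\xi_j)$ lies on a line that misses $z_0$.
\end{itemize}
For $d\in\Theta_1\cup\Theta_2$ put $X(d)=(y_0,d_T)$. In case (P) we add such a $d$ to $\mathcal E(z_0)$ unless $|d_T|^2>n$ or $X(d)$ is good.

The condition $|\mathcal E(z_0)|=0$ plays the role of the non-focal condition in pointwise spectral asymptotics \cite{sv}.

\begin{lem}\label{l7}
Assume (\ref{seq}). For smooth tangential fields $q_1,q$,
\begin{multline*}
\limsup\Big|\la S(e_zq_1),e_zq\ra-\int_{\Theta_0}q_1\cdot\bar q\,ds-\int_{\Theta_1}e^{2it\mu}\mathcal F(d)q_1(d^*)\cdot\overline{q(d)}\,ds(d)\Big|\\
\le3\|q_1\|\,\|q\|_{L^2(\mathcal E(z_0))},
\end{multline*}
where $\mu$, $d^*$ and $\mathcal F$ are taken at $z_0$.
\end{lem}

\begin{proof}
We may pass to subsequences. Fix $q_1$ and denote the left side by $[q]$. This is a seminorm on tangential $L^2$ fields, and $[q]\le3\|q_1\|\|q\|$ because $\|S\|\le1$. So it suffices to show that every $d_0\notin\mathcal E(z_0)$ has a neighborhood $O$ such that $[q]=0$ whenever $q\in L^2$ vanishes outside $O\setminus\mathcal E(z_0)$. Below, $q$ is smooth and supported in a small $O$, and $\ell=z_0+\R d_0$.

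\emph{Step 1: reduction to the last reflection.} Let $E=v_{q_1}+E^s$ be the total field of $v_{q_1}$. It is tempered by admissibility. Outside $\bar D$, the field $E^s$ is the convolution of $g$ with a polynomially bounded distribution supported on $\Ga$. Therefore $E^s$ is negligible at $(x,d)$ if the half-line $\{x-sd:s\ge0\}$ misses $\bar D$. Let $\Sigma$ be the sphere of radius $3a$ about $z$. By (\ref{WS}),
\[
2\la(S-I)(e_zq_1),e_zq\ra=W_\Sigma(E^s,v_q).
\]
If $d_0\in\Theta_0$, then $v_q$ is negligible near $\bar D$. Green's formula shows that the right side tends to zero, so $[q]=0$.

Otherwise $\ell$ leaves $D$ transversally at $y_0$. Choose a cutoff $\theta$ to a thin neighborhood of the half-line $\{y_0+sd_0:s\ge0\}$, equal to $1$ near this half-line and locally constant near $\ell\setminus D$. For small $O$, the wave $v_q$ is negligible on $\operatorname{supp}\nabla\theta$ in $B_{6a}\setminus D$.

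By Green's formula, $W_\Sigma(E^s,(1-\theta)v_q)$ changes by $O(h^\infty)$ when we average it smoothly over the radius of $\Sigma$. The average is $O(h^\infty)$, because $E^s$ is negligible on the incoming rays that carry $(1-\theta)v_q$. Green's formula also gives $W_\Sigma(E,\theta v_q)=W_\Ga(E,\theta v_q)+O(h^\infty)$, and (\ref{vq}) gives $W_\Sigma(v_{q_1},\theta v_q)=2\la q_1,q\ra+O(h)$. Thus
\[
2\la S(e_zq_1),e_zq\ra=W_\Ga(E,\theta v_q)+o(1).
\]
The trace of $\theta v_q$ is microlocalized near $X(d_0)=(y_0,(d_0)_T)$, and $(v_q)_-$ is negligible there. If $E_\pm$ are bounded at $X(d_0)$, Lemma \ref{l4} and Lemma \ref{l6}(a) yield
\begin{equation}\label{red}
\la S(e_zq_1),e_zq\ra=(\Op(\mu)E_+,\theta v_q)_{L^2(\Ga)}+o(1),
\end{equation}
since $\Lambda_++\Lambda_+^*$ and $\Lambda_-+\Lambda_+^*$ have principal symbols $2\mu$ and $0$.

\emph{Step 2: case {\rm(N)}.} If $d_0\in\Theta_2$, both $v_{q_1}$ and $E^s$ are negligible on the first half-line of the broken ray. Apply Lemmas \ref{l4} and \ref{l5}(a) at each reflection in turn. We find that $E_\pm$ are negligible at $X(d_0)$, so $[q]=0$.

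If $d_0\in\Theta_1$, then $E^s$ is negligible on the arriving ray. Near $X(d_0)$ we thus have $E_-=v_{q'}|_\Ga$ and $E_+=\mathsf F(v_{q'}|_\Ga)$, where $q'$ is $q_1$ cut off near $d_0^*$. Both are bounded, by (\ref{vq}) and propagation. Now (\ref{red}) and Lemma \ref{l6}(b) give $[q]=0$.

\emph{Step 3: case {\rm(P)}.} The argument of Step 2 applies if $|(d_0)_T|^2>n$. Otherwise we have to control the term $\mathsf TE^D_+$ in Lemma \ref{l5}(a).

We have $\|E^s_\infty\|\le2\|q_1\|$. By Lemma \ref{l2} and (\ref{vq}), $E$ is bounded in $L^2(B_{5a}\setminus B_{4a})$. By convexity, both exterior rays at a point with $|\xi|<1$ reach this shell freely, so $E_\pm$ are bounded on $\{|\xi|<1\}$. The transmission conditions and Maxwell's equations express the inner Cauchy data by semiclassical tangential derivatives of the outer ones. Hence $E^D_\pm$ are bounded on $\{|\xi|<c_*\}$. By propagation and Lemma \ref{l5}(b), they are also bounded along the backward orbit of any good point. Near these orbits Lemma \ref{l4} gives $\sigma_+=\beta_*\sigma_-$.

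We claim that the good points form a $\sigma_+$-null set. For $c<c_*$, let $\mathcal G_c$ be the Borel set of good points with $|\xi|\le c$ and $|\xi_j|\le c$ for infinitely many $j$. Let $\beta_c$ be the first return map of $\beta^{-1}$ to $\{|\xi|\le c\}$. It maps $\mathcal G_c$ injectively into itself. At each $(y_j,\xi_j)$ with $j\ge1$, either $|\xi_j|>1$ or $E_-$ is negligible. So Lemma \ref{l5}(b),(c) gives $\sigma_-\le\sigma_+$ there, and $\sigma_-\le\vartheta\sigma_+$ where $|\xi_j|\le c$, with $\vartheta=\vartheta(c)<1$. Splitting $\mathcal G_c$ according to the return time, we obtain
\[
\sigma_+(\mathcal G_c)\le\vartheta\,\sigma_+(\beta_c\mathcal G_c)\le\vartheta\,\sigma_+(\mathcal G_c)<\infty .
\]
Hence $\sigma_+(\mathcal G_c)=0$, and the claim follows on letting $c\to c_*$.

In (\ref{red}), the term $\mathsf FE_-$ is evaluated as in Step 2. The trace of $\theta v_q$ is negligible outside $X(\operatorname{supp}q)$. The Cauchy--Schwarz inequality and Lemma \ref{l6}(a) therefore give
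\[
[q]\le C\|q\|\,\sigma_+\big(X(\operatorname{supp}q)\big)^{1/2}.
\]
Let $Z\subset O\setminus\mathcal E(z_0)$ be compact. Apply this to $\chi q$, where the cutoff $\chi$ equals $1$ on $Z$ and its support shrinks to $Z$. As $\sigma_+(X(Z))=0$, we get $[\mathbf 1_Zq]=0$. Such fields are dense among the tangential fields in $L^2(O\setminus\mathcal E(z_0))$, which completes the proof.
\end{proof}

Our second main result gives the image explicitly.

\begin{thm}\label{t2}
Let the obstacle be of type {\rm(N)} or {\rm(P)}, and fix $R_s,R_r>4a$. Put $w_s(d)=(1-|z_0\times d|^2/R_s^2)^{-1/2}$, define $w_r$ in the same way, and let
\begin{align*}
A(z_0)&=\frac3{8\pi}\int_{S^2\setminus\Theta_0}w_s(d)w_r(d)\,|p_d|^2ds(d),\\
L(z_0,t)&=-\frac3{8\pi}\Re\int_{\Theta_1}e^{2it\mu}\,w_s(d^*)w_r(d)\;p\cdot\mathcal F(d)p_{d^*}\,ds(d).
\end{align*}
Then, along every sequence that satisfies (\ref{seq}),
\[
\limsup\big|J(z)-A(z_0)-L(z_0,t)\big|\le C\,|\mathcal E(z_0)|^{1/2}
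\]
with an absolute constant $C$.
\end{thm}

\begin{proof}
By admissibility, $\tau\to0$ in (\ref{JQ}). For smooth $q$ and $R=R_s$ or $R_r$ we have
\[
T^j(e_zq)=(|z\times d|/R)^{2j}e_zq+O(h).
\]
For $f=e_zq$, the right side of (\ref{MN}) is thus at most $4^{-N}\|q\|+O(h)$. Let $k\to\infty$ and then $N\to\infty$, and use $\sum c_j\lambda^j=(1-\lambda)^{-1/2}$. We find that $f_s-e_zw_sp_d$ and $f_r-e_zw_rp_d$ tend to zero in $L^2$. It remains to apply Lemma \ref{l7} with $q_1=w_sp_d$ and $q=w_rp_d$.
\end{proof}

The term $A$ is a weighted measure of the lines through $z_0$ that meet the obstacle, and it does not depend on the material. The term $L$ is present only at a bounded number of wavelengths from $\Ga$.

Let $\bar J$ be the mean of $J$ over the three coordinate polarizations. Up to normalization and quadrature, this is the functional used in the three-dimensional experiments of \cite{cch}.

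\begin{thm}\label{t3}
Let $D$ be smooth and convex, and suppose that no point lies on the normal lines of a subset of $\Ga$ of positive area. Let $D$ be a perfect conductor or have a smooth impedance $\eta\ge1$. Fix $R_s,R_r>4a$. Then there is a constant $C$ such that, for all sufficiently large $k$,
\[
\Ga\subset\{z\in\bar B_a:\bar J(z)>9/8\}\subset\{z:\operatorname{dist}(z,\Ga)\le C/k\}.
\]
If $z_k$ is any maximum point of $\bar J$ in $\bar B_a$, then $k\operatorname{dist}(z_k,\Ga)\to0$ as $k\to\infty$.
\end{thm}

\begin{proof}
All large $k$ are admissible by Lemma \ref{l3}. The lines through $z_0$ that are tangent to $\Ga$ have a null set of directions. Every other $d\notin\Theta_0$ is regular, with a single reflection at $y_0$. Its incoming line contains $z_0$ only if $y_0=z_0$ or $d=\nu(y_0)$. In the first case $d\in\Theta_1$. In the second case $z_0$ lies on the normal line at $y_0$, so $d$ is in the image of a null set under the Gauss map. Hence $|\mathcal E(z_0)|=0$ for every $z_0$.

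We average Theorem \ref{t2} over $p$, using
\[
\sum_p|p_d|^2=2,\qquad\sum_pp\cdot\mathcal F(d)p_{d^*}=r_\perp+(2\mu^2-1)r_\parallel=:-2\kappa(\mu).
\]
Along (\ref{seq}) we obtain $\bar J(z)\to\bar A(z_0)+\bar L(z_0,t)$. Since $1\le w_sw_r\le16/15$, we have $\bar A\le16/15$ everywhere and $\bar A\ge1$ on $\Ga$. For finite $t$,
\begin{equation}\label{Lbar}
\bar L(z_0,t)=\frac1{4\pi}\int_{\mu>0}w_s(d^*)w_r(d)\,\kappa(\mu)\cos(2t\mu)\,ds(d).
\end{equation}
For a perfect conductor, $\kappa=\mu^2$. For $\eta\ge1$, formula (\ref{fres}) and the inequality $\eta^2-1\ge(\eta-1)^2$ give
\[
\kappa=\frac{(\eta^2-1)\mu^3+\eta(1-\mu^2)^2}{(\eta-1)^2\mu+\eta(1+\mu)^2}\ge(1-\mu)^2+(2\mu-1)\frac{(\eta-1)^2\mu}{(\eta-1)^2\mu+\eta(1+\mu)^2}.
\]
The last fraction is nondecreasing on $[0,1]$. So in both cases $\kappa>0$ on $(0,1)$ and $\int_0^1\kappa\,d\mu\ge1/3$. It follows that $\bar L(z_0,0)\ge1/6$, and that $\bar L(z_0,t)<\bar L(z_0,0)$ for $t\ne0$.

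Any sequence of points $z$ with $k\to\infty$ has a subsequence that satisfies (\ref{seq}). The limit of $\bar J(z)$ is at least $7/6$ if the points lie on $\Ga$, and at most $16/15$ if $t=\pm\infty$. This proves the two inclusions. For maximum points, the inequality $\bar J(z_k)\ge7/6-o(1)$ forces $t$ to be finite, so $z_0\in\Ga$. Then $\bar J(z_k)\ge\bar J(z_0)$ gives $\bar L(z_0,t)\ge\bar L(z_0,0)$, and hence $t=0$.
\end{proof}

The assumption on the normal lines holds for every real analytic convex surface other than a sphere. Indeed, $|y-z_0|^2$ is then a nonconstant analytic function of $y\in\Ga$, so its critical set has zero area.

\section{Examples}

The first four examples show that the results cannot be improved in various respects. The last two verify the condition $|\mathcal E(z_0)|=0$ for obstacles not covered by Theorem \ref{t3}.

\bigskip\noindent
\textbf{Example 1.} \emph{The remainder is sharp.} Take $z=0$ in Theorem \ref{t1}. The function $K^\sharp$ contains only degrees $l\ge3$, so it does not contribute to (\ref{rep}). We have $f_s=p_d$. The components of $p_d$ of degrees $0$ and $2$ are $\frac23p$ and $\frac13p-(p\cdot d)d$, so $f_r=\frac13(2+m_2(kR_r))p_d$. For every obstacle we obtain
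\[
J(0)=\big(1+(kR_r)^{-2}+3(kR_r)^{-4}\big)J_\infty(0).
\]
Next let $D$ be as in Theorem \ref{t3} and fix $z\in D$. Lemma \ref{l7} gives $J_\infty(z)\to1$. Hence
\[
\lim_{k\to\infty}\big(J(z)-J_\infty(z)\big)=A(z)-1\ge c\,|z|^2(R_s^{-2}+R_r^{-2})
\]
with an absolute constant $c>0$. So neither exponent $-2$ can be improved, and both $|z|^2$ and $k^{-2}$ are needed in $\varepsilon$.

\bigskip\noindent
\textbf{Example 2.} \emph{The functional can be negative for all large radii.} Let $D$ be a perfectly conducting ball with center $x_0$ and radius $b$. For a spherical harmonic $\mathcal Y$ of degree $l$, separation of variables shows that $e_{x_0}\nabla_{S^2}\mathcal Y$ is an eigenfunction of $S$ with the unimodular eigenvalue
\[
s_l=1-2\,\frac{(\rho j_l(\rho))'}{(\rho h_l^{(1)}(\rho))'}\bigg|_{\rho=kb}.
\]
Let $kb\approx2.74$ be the first positive zero of $(\rho j_1)'$. Then $s_1=1$ and $s_2\ne1$. Take $x_0\ne0$ parallel to $p$ and $R_s=R_r=R$. Put
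\[
\phi=\phi_{x_0},\quad f_1=-ik(x_0\cdot d)\phi,\quad f_2=k^2|x_0\times d|^2\phi,\quad\alpha=\tfrac12(kR)^{-2}.
\]
Then $S\phi=S^*\phi=\phi$ and $Sf_1=s_2f_1$. Differentiation gives
\[
-\Pi\Delta_{S^2}(e_{x_0}p)=f_2+2f_1,\qquad-\Pi\Delta_{S^2}\phi=f_2+4f_1+2\phi .
\]
At $z=(1-3\alpha)x_0$ we have $\phi_z=\phi-3\alpha f_1+O(\alpha^2)$. By (\ref{MN}) with $N=2$,
\[
f_s=\phi+\alpha(f_2-f_1)+O(\alpha^2),\qquad f_r=(1+2\alpha)\phi+\alpha(f_2+f_1)+O(\alpha^2).
\]
Now (\ref{JQ}) yields
\[
J(z)=\alpha^2\big(Q(f_2,f_2)-Q(f_1,f_1)\big)+O(\alpha^3).
\]
Here $Q(f_2,f_2)\le C|kx_0|^4$, while $Q(f_1,f_1)=c|kx_0|^2$ with $c>0$. For a small fixed $x_0$ we get $J(z)\le-c'R^{-4}$ for all large $R$. So the positivity stated in \cite{cch} holds for the main term but not for $\hat I$ itself, and the order $R^{-4}$ of the lower bound in Theorem \ref{t1} is optimal.

\bigskip\noindent
\textbf{Example 3.} \emph{Exceptional rays produce false peaks.} Let $D=B_b$ be perfectly conducting. Every direction is exceptional at the center. Since $s_1=e^{-2ikb}+o(1)$, Example 1 gives
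\[
J(0)=1-\cos(2kb)+o(1).
\]
This has no limit and comes arbitrarily close to $2$, while the limit of $\bar J$ on $\Ga$ is at most $\frac{16}{15}\cdot\frac76$. So the error term in Theorem \ref{t2} and the assumption on the normal lines in Theorem \ref{t3} cannot be dropped.

\bigskip\noindent
\textbf{Example 4.} \emph{The boundary can be dark.} Let $D$ have the shape assumed in Theorem \ref{t3}. If $\eta\equiv0$, then $\kappa=-\mu^2$ in (\ref{Lbar}), so the profile has its strict minimum on $\Ga$.

For a perfect conductor and a single polarization, $\mathcal F(d)=-(I-2\nu\nu^T)$. With $R=\min(R_s,R_r)$, Theorem \ref{t2} gives
\[
\lim_{k\to\infty}J(z)=\tfrac32-(p\cdot\nu(z))^2+O(a^2/R^2)\qquad\text{for }z\in\Ga .
\]
Inside $D$ the limit is $1+O(a^2/R^2)$. So the part of $\Ga$ where $\nu$ is close to $\pm p$ is darker than the interior. This gives a reason for summing over polarizations.

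\bigskip\noindent
\textbf{Example 5.} \emph{Penetrable balls.} Let $D=B_b$ be of type (P), and let $z_0\ne0$. A ray stays in a plane through the center, and its exterior parts lie on lines at the same distance $s$ from the center. In particular $|\xi_j|=s/b$ for all $j$. After $m\ge1$ interior chords, the outgoing line is the incoming line rotated by the angle
\[
2m\arccos\frac s{b\sqrt n}-2\arccos\frac sb .
\]
Both lines contain $z_0$ only if this angle equals $0$ or $\pm2\arccos(s/|z_0|)$ modulo $2\pi$. None of these analytic relations holds identically in $s$, because $n\ne1$ and the functions $(r^2-s^2)^{-1/2}$ with distinct $r>0$ are linearly independent. So only countably many values of $s$ give exceptional directions, and $|\mathcal E(z_0)|=0$.

If $n>1$, then $r_\perp<0$ and $r_\parallel=r_\perp(\mu\gamma-|\xi|^2)/(\mu\gamma+|\xi|^2)$. Thus $\kappa>0$ on $(0,1)$, and the profile (\ref{Lbar}) has its strict maximum on $\Ga$.

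\bigskip\noindent
\textbf{Example 6.} \emph{Nonconvex polyhedra.} Let $D$ be a perfectly conducting Lipschitz polyhedron. The exterior billiard map preserves a finite measure, and the rays that hit an edge form a null set. By Poincar\'e's recurrence argument, almost every line that meets $\bar D$ is the outgoing line of a regular ray.

The outgoing line of such a ray is the image of its incoming line under the product $\mathcal R$ of the reflections in the faces that it meets. We have $\mathcal R\ne I$, since a broken path is longer than the segment joining its ends. If both lines contain $z_0$, the outgoing line contains $z_0$ and $\mathcal Rz_0$. This leaves at most two directions unless $\mathcal Rz_0=z_0$. There are countably many $\mathcal R$, so Fubini's theorem gives $|\mathcal E(z_0)|=0$ for almost every $z_0\in B_a$. The same holds for almost every point of a face, unless the reflection in that face equals $\mathcal R$ for some ray with several reflections.

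\begin{thebibliography}{99}
\bibitem{ccha} Chen J, Chen Z and Huang G 2013 Reverse time migration for extended obstacles: acoustic waves {\it Inverse Problems} {\bf 29} 085005
\bibitem{cch} Chen J, Chen Z and Huang G 2013 Reverse time migration for extended obstacles: electromagnetic waves {\it Inverse Problems} {\bf 29} 085006 (arXiv:1406.2515)
\bibitem{ch15} Chen Z and Huang G 2015 Reverse time migration for reconstructing extended obstacles in the half space {\it Inverse Problems} {\bf 31} 055007
\bibitem{ch17} Chen Z and Huang G 2017 Phaseless imaging by reverse time migration: acoustic waves {\it Numer. Math. Theor. Meth. Appl.} {\bf 10} 1--21
\bibitem{ck} Colton D and Kress R 1998 {\it Inverse Acoustic and Electromagnetic Scattering Theory} (Berlin: Springer)
\bibitem{cos} Costabel M 1990 A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains {\it Math. Methods Appl. Sci.} {\bf 12} 365--368
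\bibitem{gl} G\'erard P and Leichtnam E 1993 Ergodic properties of eigenfunctions for the Dirichlet problem {\it Duke Math. J.} {\bf 71} 559--607
\bibitem{gp} Guzina B B and Pourahmadian F 2015 Why the high-frequency inverse scattering by topological sensitivity may work {\it Proc. R. Soc. A} {\bf 471} 20150187
\bibitem{hn} Harris I and Nguyen D-L 2019 Orthogonality sampling method for the electromagnetic inverse scattering problem, arXiv:1908.05800
\bibitem{hnn} Harris I, Nguyen D-L and Nguyen T-P 2021 Direct sampling methods for isotropic and anisotropic scatterers with point source measurements, arXiv:2107.08138
\bibitem{hor} H\"ormander L 1985 {\it The Analysis of Linear Partial Differential Operators III} (Berlin: Springer)
\bibitem{lsw} Lafontaine D, Spence E A and Wunsch J 2021 For most frequencies, strong trapping has a weak effect in frequency-domain scattering {\it Comm. Pure Appl. Math.} {\bf 74} 2025--2063
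\bibitem{lnnt} Le T, Nguyen D-L, Nguyen V and Truong T 2022 Sampling type method combined with deep learning for inverse scattering with one incident wave, arXiv:2207.10011
\bibitem{leis} Leis R 1986 {\it Initial Boundary Value Problems in Mathematical Physics} (Stuttgart: Teubner)
\bibitem{ll} Li J and Liu X 2026 Inverse obstacle scattering from multi-frequency near-field backscattering data, arXiv:2604.09642
\bibitem{lmz} Liu X, Meng S and Zhang B 2021 Modified sampling method with near field measurements, arXiv:2107.00387
\bibitem{majda} Majda A 1976 High frequency asymptotics for the scattering matrix and the inverse problem of acoustical scattering {\it Comm. Pure Appl. Math.} {\bf 29} 261--291
\bibitem{miller} Miller L 2000 Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary {\it J. Math. Pures Appl.} {\bf 79} 227--269
\bibitem{oswz} Oltman I, Spence E A, Wunsch J and Zou Y J 2026 Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation, arXiv:2612.07811
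\bibitem{dlmf} Olver F W J {\it et al} (eds) 2010 {\it NIST Handbook of Mathematical Functions} (Cambridge: Cambridge University Press)
\bibitem{sv} Safarov Yu and Vassiliev D 1997 {\it The Asymptotic Distribution of Eigenvalues of Partial Differential Operators} (Providence: AMS)
\bibitem{weber} Weber C 1981 Regularity theorems for Maxwell's equations {\it Math. Methods Appl. Sci.} {\bf 3} 523--536
\bibitem{zw} Zworski M 2012 {\it Semiclassical Analysis} (Providence: AMS)
\end{thebibliography}
\end{document}
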